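\documentclass{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumitem}
\setenumerate[1]{label=\textup{(\alph*)}}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{claim}{Claim}

\DeclareMathOperator{\tww}{tww}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rw}{rw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\bag}{bag}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Isomorphism and Weisfeiler-Leman on graphs of twin-width 3}
\author{Claude}
\date{Autonomous unpublished manuscript}

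\begin{document}
\maketitle

\begin{abstract}
Long subdivisions show that isomorphism of graphs of twin-width~\(4\) is as hard as isomorphism of arbitrary graphs. Graphs of twin-width~\(3\) are far more restricted. The complexity of their isomorphism problem, and whether their Weisfeiler-Leman dimension is bounded, were left open by Heinrich, Lichter, Pakhomenko, and Raßmann.

We answer both questions. Graph isomorphism is GI-complete on graphs of twin-width at most~\(3\), even if contraction sequences are supplied. The largest Weisfeiler-Leman dimension of such a graph on at most \(n\) vertices is \(\Theta(n/\log n)\), and so is the largest rank-width. Moreover, the dimension remains unbounded on graphs of twin-width~\(3\) that exclude a fixed biclique as a subgraph.
\end{abstract}

\section{Introduction}

The twin-width of a graph~\cite{tww1} measures how well its vertices can be merged into a single set, one merge at a time, while every set stays homogeneously connected to all but a few others. Bounded twin-width generalizes both bounded rank-width and the exclusion of a minor. In each of these two cases, isomorphism is decided in polynomial time by the \(k\)-dimensional Weisfeiler-Leman algorithm for a fixed~\(k\)~\cite{GN,Grohe}. The least \(k\) for which this algorithm distinguishes a graph from all non-isomorphic graphs is the \emph{Weisfeiler-Leman dimension} of the graph.

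These results do not extend to bounded twin-width. Bergé, Bonnet, and Déprés~\cite{BBD} proved that subdividing each edge of an \(n\)-vertex graph at least \(2\log n\) times yields twin-width at most~\(4\). Isomorphism of graphs of twin-width~\(4\) is therefore \emph{GI-complete}, that is, polynomial-time equivalent to the general problem. Heinrich, Lichter, Pakhomenko, and Raßmann~\cite{HLPR} investigated where this hardness begins. They proved that the dimension is at most~\(3\) for twin-width~\(1\), and that it is bounded on stable classes of twin-width~\(2\). By subdividing the graphs of Cai, Fürer, and Immerman~\cite{CFI}, they obtained graphs of twin-width~\(4\), order \(O(k\log k)\), and dimension greater than~\(k\). For twin-width~\(2\) and~\(3\), they left open both the complexity of isomorphism and the boundedness of the dimension.

There is good reason to expect twin-width~\(3\) to behave differently from twin-width~\(4\). Ahn, Chakraborti, Hendrey, and Oum~\cite{ACHO} showed that if a graph has the cube as a minor, then subdividing all its edges yields twin-width at least~\(4\). They deduced that graphs of twin-width~\(3\) have bounded tree-width as soon as they have bounded degree or exclude a minor. Thus, neither subdivisions nor any other construction of bounded degree can produce hard instances of twin-width~\(3\).

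\paragraph*{Our results.}
We show that graph isomorphism is nevertheless GI-complete on graphs of twin-width at most~\(3\) (Theorem~\ref{thm:gi}). The reduction takes a long subdivision of the input graph, arranges it in layers, and joins every third layer completely to the layers that lie at least three steps before it. The new edges do not depend on an ordering of the vertices, so they preserve all isomorphisms. They allow a contraction sequence to carry one path at a time across a part of red degree~\(3\). We use this to sort the paths.

Next, we construct non-isomorphic graphs of twin-width at most~\(3\) and order \(O(k\log k)\) which the \(k\)-dimensional Weisfeiler-Leman algorithm does not distinguish (Theorem~\ref{thm:wl}). This lowers the twin-width in the result of~\cite{HLPR} at no asymptotic cost in size. A variant of order \(O(k^2)\) has no \(K_{t,t}\)-subgraph, where \(t\) is an absolute constant. Hence the dimension bound of~\cite{HLPR} for stable classes of twin-width~\(2\) fails for twin-width~\(3\), even on sparse classes.

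Finally, we show that the order \(O(k\log k)\) is optimal. Every \(n\)-vertex graph of twin-width at most~\(3\) has rank-width \(O(n/\log n)\). Consequently, the largest Weisfeiler-Leman dimension and the largest rank-width of such graphs are both \(\Theta(n/\log n)\) (Theorem~\ref{thm:tight}).

\paragraph*{Further related work.}
Bergougnoux et al.~\cite{BGGHPS} proved that sparse graphs of twin-width~\(2\) have bounded tree-width, and that this is false for twin-width~\(3\). Bonnet and Chang~\cite{BCmim} proved that all graphs of twin-width~\(2\) have bounded mim-width. Several classical problems, among them coloring and domination, were recently shown to be NP-hard on graphs of twin-width~\(3\)~\cite{Bonnet,BCmis}. A reduction of that kind may fix an order of its input, which a reduction between isomorphism problems has to avoid. For tournaments, bounded twin-width makes isomorphism tractable but does not bound the Weisfeiler-Leman dimension~\cite{GNtour}.

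Our proofs use several earlier ideas. Contracting long paths along a fixed binary tree is the method of~\cite{BBD}. Vertices that cause no red edge because they are adjacent to an entire part appear in the contraction of half-graphs~\cite{HLPR} and in the example of twin-width~\(3\) from~\cite{BGGHPS}. Our upper bound starts from the observation that a red edge can split into two only at a part whose red degree is not yet maximal. This observation is exploited for twin-width~\(2\) in~\cite{BGGHPS,HLPR,BCmim}.

\section{Preliminaries}\label{sec:prelim}

We write \([k]\coloneqq\{1,\dots,k\}\). Logarithms have base~\(2\).

\paragraph*{Graphs}
Graphs are finite, simple, and uncolored unless stated otherwise. Two disjoint vertex sets are \emph{fully connected} if all possible edges between them are present. They \emph{touch} if at least one is present. They are \emph{homogeneously connected} if they are fully connected or do not touch.

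\paragraph*{Twin-width}
Let \(\cP\) be a partition of \(V(G)\). Two parts of \(\cP\) are joined by a \emph{red edge} if they are not homogeneously connected. The \emph{red degree} of a part is its number of red neighbors. A \emph{\(d\)-partition sequence} (or \emph{contraction sequence} of width~\(d\)) of an \(n\)-vertex graph is a sequence \(\cP_n,\dots,\cP_1\) of partitions such that \(\cP_n\) consists of singletons, \(\cP_i\) arises from \(\cP_{i+1}\) by merging two parts, and all red degrees are at most~\(d\). The \emph{twin-width} \(\tww(G)\) is the least \(d\) for which such a sequence exists. We identify a singleton part with its element.

We call a partition \emph{admissible} if all its red degrees are at most~\(3\). We write \(\cP\leadsto\cP'\) if a series of merges leads from \(\cP\) to \(\cP'\) through admissible partitions only. A partition \(\cP'\) is \emph{reachable} if this holds with \(\cP\) the partition into singletons.

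Suppose that \(P\) and \(Q\) are touching parts of an admissible partition, that \(P\) touches at most two parts, and that every part touching \(P\) or \(Q\) touches at most three parts. Then \(P\cup Q\) touches at most three parts, and merging \(P\) and \(Q\) preserves admissibility. We call such a merge a \emph{shortening}.

\paragraph*{Tree-width, rank-width, and well-linked sets}
We use three standard facts on the tree-width \(\tw\). It is minor-monotone. Gluing two graphs along a clique does not raise it above the larger of their tree-widths. Finally, if the vertices of \(G\) carry nonnegative weights, then one can delete at most \(\tw(G)+1\) vertices and divide the rest into two sets that do not touch and each carry at most two thirds of the total weight.

For disjoint \(X,Y\subseteq V(G)\), let \(\rk_G(X,Y)\) be the rank over \(\F_2\) of the \(X\times Y\) submatrix of the adjacency matrix. The \emph{rank-width} \(\rw(G)\) is the least \(r\) for which there is a tree of maximum degree~\(3\) with leaf set \(V(G)\) all of whose edges induce cuts of rank at most~\(r\). A set \(W\subseteq V(G)\) is \emph{well-linked} if \(\rk_G(X,Y)\geq\min\{|W\cap X|,|W\cap Y|\}\) for every partition of \(V(G)\) into sets \(X\) and~\(Y\).

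\begin{theorem}[{\cite[Theorem~5.2]{OS}}]\label{thm:linked}
If \(G\) has no well-linked set of size \(k\), then \(\rw(G)\leq k\).
\end{theorem}

\paragraph*{Weisfeiler-Leman algorithms}
We only need the following characterization of the \(k\)-dimensional Weisfeiler-Leman algorithm, \(k\)-WL for short~\cite{CFI,Hella}. The \emph{bijective \((k+1)\)-pebble game} is played on two possibly colored graphs \(G\) and \(G'\) of the same order, with \(k+1\) pairs of pebbles. In each round, Spoiler picks up a pair, Duplicator chooses a bijection \(f\colon V(G)\to V(G')\), and Spoiler places the pair on \(v\) and \(f(v)\) for a vertex \(v\) of his choice. Spoiler wins once the pebbles fail to define a color-preserving isomorphism between the subgraphs they induce. The graphs are not distinguished by \(k\)-WL if and only if Duplicator can avoid this forever.

\begin{theorem}[\cite{GN}]\label{thm:gn}
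Every graph \(G\) has Weisfeiler-Leman dimension at most \(3\rw(G)+4\).
\end{theorem}

\section{Isomorphism of graphs of twin-width 3}\label{sec:gi}

In this section, we turn an arbitrary graph into a graph of twin-width at most~\(3\) without changing its isomorphisms.

\subsection{Layered subdivisions}

\begin{definition}\label{def:lambda}
Let \(H\) be a graph with at least one edge. Let \(S\) be the set of pairs \((v,e)\) with \(e\in E(H)\) and \(v\in e\), and set
\[N\coloneqq|S|,\qquad \tau\coloneqq 84N^2,\qquad L\coloneqq\tau+N.\]
The graph \(\Lambda(H)\) is built from the edgeless graph on \(V(H)\cup E(H)\) as follows. For every \(s=(v,e)\in S\), add a path \(v,s_0,s_1,\dots,s_L,e\) with new inner vertices. For \(C\subseteq S\), write \(C_i\coloneqq\{s_i\colon s\in C\}\). We call \(S_i\) the \(i\)-th \emph{layer} and set
\[Z_t\coloneqq V(H)\cup S_0\cup\dots\cup S_t.\]
Finally, for each \(i\in\{3,6,\dots,\tau\}\), add all edges between \(S_i\) and \(Z_{i-3}\). These are the \emph{extra edges}.
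\end{definition}

\begin{lemma}\label{lem:iso}
The isomorphisms from \(\Lambda(H)\) to \(\Lambda(H')\) are exactly the maps induced by isomorphisms from \(H\) to \(H'\).
\end{lemma}
\begin{proof}
Every isomorphism \(H\to H'\) clearly induces an isomorphism \(\Lambda(H)\to\Lambda(H')\). Conversely, let \(\varphi\colon\Lambda(H)\to\Lambda(H')\) be an isomorphism.

The vertices of degree~\(2\) in \(\Lambda(H)\) are those in \(E(H)\), in \(S_{\tau-2}\cup S_{\tau-1}\), and in the layers after \(S_\tau\). They induce a disjoint union of paths of order \(2\) and paths of order \(2N+1\). The midpoints of the latter are the elements of \(E(H)\). Thus, \(\varphi\) maps \(E(H)\) onto \(E(H')\), and both graphs have the same parameters \(N\), \(\tau\), and~\(L\). Taking neighbors twice shows that \(\varphi\) preserves layers \(L\) and \(L-1\).

Let \(0<i<L\). Since \(N\geq2\), the vertices with both a neighbor and a non-neighbor in \(S_i\) are precisely those of \(S_{i-1}\cup S_{i+1}\). By downward induction, \(\varphi\) preserves all layers, and so it maps \(V(H)\) onto \(V(H')\). There are no extra edges between consecutive layers, between \(V(H)\) and \(S_0\), or between \(S_L\) and \(E(H)\). Hence \(\varphi\) maps each path \(v,s_0,\dots,s_L,e\) to a path of the same kind, and the claim follows.
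\end{proof}

It remains to bound the twin-width of \(\Lambda(H)\). We will contract it from the first layer to the last. At the beginning, the paths have to be grouped by their ends in \(V(H)\). At the end, they have to be grouped by their ends in \(E(H)\). We record the current grouping by a forest of binary trees.

\begin{definition}
A \emph{hierarchy} is a family \(\cT\) of nonempty subsets of \(S\), called \emph{clusters}, with the following properties. All singletons are clusters, any two clusters are nested or disjoint, and every non-singleton cluster is the disjoint union of two clusters, its \emph{children}. Moreover, there are at most three inclusion-maximal clusters, the \emph{roots}. We write \(\depth_\cT(C)\) for the number of clusters that properly contain~\(C\). An \emph{operation} is one of the following.
\begin{itemize}
\item \emph{Join:} add the union of two roots as a new cluster.
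\item \emph{Split:} if there are at most two roots, delete a non-singleton root from \(\cT\).
\item \emph{Shift:} if there are three roots \(A\), \(B\), and \(C\cup\{s\}\), and the last has children \(C\) and \(\{s\}\), replace the cluster \(C\cup\{s\}\) by the cluster \(A\cup\{s\}\).
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:sorting}
Every hierarchy can be transformed into every other one by at most \(14N^2\) operations.
\end{lemma}

The proof is a form of selection sort and is given in Appendix~\ref{app:sorting}.

\subsection{From hierarchies to contraction sequences}

Throughout this subsection, \(t\in\{0,3,\dots,\tau\}\). A \emph{schedule} for a hierarchy \(\cT\) at time \(t\) is a map \(\pi\colon\cT\to\{t+1,\dots,L\}\) that takes the value \(L\) on singletons and satisfies \(\pi(C)<\pi(C')\) whenever \(C'\subsetneq C\). The number \(\pi(C)\) is the last layer in which the paths of \(C\) are merged. Formally, \(\cP(t,\cT,\pi)\) is the partition of \(V(\Lambda(H))\) with the following parts:
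\begin{itemize}
\item the set \(Z_t\) and the singletons of \(E(H)\);
\item for \(t<i\leq L\), the sets \(C_i\), where \(C\) is inclusion-maximal among the clusters with \(\pi(C)\geq i\).
\end{itemize}
A part \(C_i\) has one \emph{predecessor}, the part containing \(C_{i-1}\). For \(i<L\), its \emph{successors} are the parts meeting \(C_{i+1}\). It has one successor if \(i<\pi(C)\) and two if \(i=\pi(C)\).

Since \(t\) is a multiple of~\(3\), two parts joined by an extra edge are fully connected. So every red edge joins a part to its predecessor. As \(\cT\) has at most three roots, \(\cP(t,\cT,\pi)\) is admissible.

\begin{lemma}\label{lem:push}
If \(\pi\leq\pi'\) are schedules for \(\cT\) at time \(t\), then \(\cP(t,\cT,\pi)\leadsto\cP(t,\cT,\pi')\).
\end{lemma}
\begin{proof}
Let \(C\) be inclusion-minimal with \(\pi(C)<\pi'(C)\). Let \(A\) and \(B\) be its children and \(i\coloneqq\pi(C)+1\). Then \(\pi(A)=\pi'(A)>\pi'(C)\geq i\), and likewise \(\pi(B)>i\). Raising \(\pi(C)\) to \(i\) therefore gives a schedule again, and its partition arises by the single merge of \(A_i\) and \(B_i\). We repeat this until we arrive at \(\pi'\).
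\end{proof}

The next lemma advances the time. Its last part is the reason for the extra edges.

\begin{lemma}\label{lem:advance}
Let \(\pi\) be a schedule for \(\cT\) at time \(t\leq\tau-3\). In each of the following cases, \(\cP(t,\cT,\pi)\leadsto\cP(t+3,\cT',\pi')\), where \(\pi'\) agrees with \(\pi\) on \(\cT\cap\cT'\).
\begin{enumerate}
\item We have \(\cT'=\cT\), and \(\pi(R)\geq t+4\) for every root \(R\).
\item \(\cT'\) arises by splitting a root \(D\) with \(\pi(D)=t+3\), and \(\pi(R)\geq t+4\) for the other root \(R\), if there is one.
\item \(\cT\) has roots \(A\), \(B\), and \(D=C\cup\{s\}\), and \(\cT'\) arises by shifting \(s\) from \(D\) to \(A\). Moreover,
\[\pi(D)=t+1,\qquad \pi(B),\pi(C)\geq t+4,\qquad \pi(A)\geq t+5,\qquad \pi'(A\cup\{s\})=t+4.\]
\end{enumerate}
\end{lemma}
\begin{proof}
All vertices of \(Z_{t+3}\) have the same neighbors via extra edges outside \(Z_{t+3}\). Hence, as long as we merge parts inside \(Z_{t+3}\) or inside a single layer, the only extra edges that can contribute to a red edge are those between \(Z_t\) and \(S_{t+3}\).

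For (a) and (b), consider each root \(R\) in turn. Merge \(R_{t+1}\) with \(R_{t+2}\), and then merge the result with \(R_{t+3}\) to obtain a part \(R^*\). Its only possible red neighbors are \(Z_t\) and the successors of \(R_{t+3}\), and \(Z_t\) still has at most one red neighbor for each root. Now merge the parts \(R^*\) into \(Z_t\), one at a time. The red neighbors of the growing part are among the remaining parts \(R^*\) and the successors of those already merged. There are at most three of these.

For (c), form \(A^*\) and \(B^*\) as before and proceed as follows; see Figure~\ref{fig:shift}.
\begin{enumerate}[label=\arabic*.]
\item Merge \(D_{t+1}\) with \(C_{t+2}\). The red neighbors of the new part are among \(Z_t\), \(s_{t+2}\), and \(C_{t+3}\). Merge it with \(C_{t+3}\) to obtain \(C^*\), whose red neighbors are among \(Z_t\), \(s_{t+2}\), and \(C_{t+4}\).
\item Merge \(s_{t+2}\) into \(Z_t\) to obtain \(Z'\). The vertex \(s_{t+3}\) is adjacent to \(s_{t+2}\) and to all of \(Z_t\), so it is fully connected to \(Z'\). Thus, the red neighbors of \(Z'\) are among \(A^*\), \(B^*\), and~\(C^*\).
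\item Merge \(s_{t+3}\) into \(A^*\). The red neighbors of the new part \(A'\) are among \(Z'\), \(A_{t+4}\), and \(s_{t+4}\).
\item Merge \(A_{t+4}\) with \(s_{t+4}\). The red neighbors of the new part are among \(A'\), \(A_{t+5}\), and \(s_{t+5}\).
\end{enumerate}
Apart from the new parts, only vertices \(s_i\) can gain a red neighbor in these steps, and their red degree is at most~\(2\). Now each of \(A'\), \(B^*\), and \(C^*\) has at most one red neighbor besides \(Z'\). We finish by merging these three parts into \(Z'\) as in (a).
\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[scale=0.9,thick,
 p/.style={draw,rounded corners,fill=white,inner sep=3pt,font=\small}]
\begin{scope}
\node[p] (Z) at (0,0) {\(Z_t\)};
\node[p] (A) at (-1.4,0) {\(A^*\)};
\node[p] (C) at (1.4,0) {\(C^*\)};
\node[p] (B) at (0,-1) {\(B^*\)};
\node[p] (x) at (1.4,1.1) {\(s_{t+2}\)};
\node[p] (y) at (0,1.1) {\(s_{t+3}\)};
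\node[p] (z) at (-1.4,1.1) {\(s_{t+4}\)};
\draw[red] (A)--(Z)--(C) (Z)--(B) (C)--(x) (A)--(-2.2,0) (C)--(2.2,0) (B)--(0,-1.7);
\draw (x)--(y)--(z) (y)--(Z);
\end{scope}
\begin{scope}[xshift=5.3cm]
\node[p] (Z) at (0,0) {\(Z'\)};
\node[p] (A) at (-1.4,0) {\(A^*\)};
\node[p] (C) at (1.4,0) {\(C^*\)};
\node[p] (B) at (0,-1) {\(B^*\)};
\node[p] (y) at (0,1.1) {\(s_{t+3}\)};
\node[p] (z) at (-1.4,1.1) {\(s_{t+4}\)};
\draw[red] (A)--(Z)--(C) (Z)--(B) (A)--(-2.2,0) (C)--(2.2,0) (B)--(0,-1.7);
\draw (y)--(z) (y)--(Z);
\end{scope}
\begin{scope}[xshift=10.6cm]
\node[p] (Z) at (0,0) {\(Z'\)};
\node[p] (A) at (-1.4,0) {\(A'\)};
\node[p] (C) at (1.4,0) {\(C^*\)};
\node[p] (B) at (0,-1) {\(B^*\)};
\node[p] (z) at (-1.4,1.1) {\(s_{t+4}\)};
\draw[red] (A)--(Z)--(C) (Z)--(B) (A)--(z) (A)--(-2.2,0) (C)--(2.2,0) (B)--(0,-1.7);
\end{scope}
\end{tikzpicture}
\caption{The shift in Lemma~\ref{lem:advance}(c) after steps 1, 2, and 3. Black edges join fully connected parts. Later layers are omitted.}
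\label{fig:shift}
\end{figure}

The \emph{standard schedule} for \(\cT\) at time \(t\) assigns \(t+1+\depth_\cT(C)\) to each non-singleton cluster~\(C\). This is less than \(L\), because such a cluster has depth at most \(N-2\). We denote the corresponding partition by \(\cP(t,\cT)\).

\begin{lemma}\label{lem:round}
Let \(t\leq\tau-6\). If \(\cT'\) equals \(\cT\) or arises from it by one operation, then \(\cP(t,\cT)\leadsto\cP(t+6,\cT')\).
\end{lemma}
\begin{proof}
On \(\cT\cap\cT'\), let \(\pi\) agree with the standard schedule for \(\cT'\) at time \(t+6\). If the operation deletes a root \(D\), set \(\pi(D)\coloneqq t+6\) for a split and \(\pi(D)\coloneqq t+4\) for a shift. Then \(\pi\) is a schedule for \(\cT\). It is at least the standard schedule at time \(t\), since an operation changes depths by at most one. Lemma~\ref{lem:push} and Lemma~\ref{lem:advance}(a) give
\[\cP(t,\cT)\leadsto\cP(t,\cT,\pi)\leadsto\cP(t+3,\cT,\pi).\]
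If \(\cT'=\cT\), or if the operation is a split or a shift, then the corresponding case of Lemma~\ref{lem:advance} applies at time \(t+3\) and leads to \(\cP(t+6,\cT')\). If the operation joins \(A\) and \(B\), we apply case (a) and then merge \(A_{t+7}\) with \(B_{t+7}\).
\end{proof}

\begin{lemma}\label{lem:reach}
For every hierarchy \(\cT\), the partition \(\cP(\tau,\cT)\) is reachable. The merges can be computed in polynomial time.
\end{lemma}
\begin{proof}
For \(v\in V(H)\), let \(S(v)\) be the set of pairs in \(S\) with first entry~\(v\). Choose a hierarchy \(\cT_0\) with the single root \(S\) in which every nonempty set \(S(v)\) is a cluster. Let \(\pi\) be its standard schedule at time~\(0\).

We reach \(\cP(0,\cT_0)\) by processing the non-singleton clusters in order of increasing size. For a cluster \(C\) with children \(A\) and \(B\), merge the parts containing \(A_i\) and \(B_i\), for \(i=0,\dots,\pi(C)\) in this order. As soon as \(S(v)_0\) is a part, merge \(v\) into it. At the very end, merge the isolated vertices of \(H\) into the part containing \(S_0\).

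Throughout, every non-singleton part lies in \(Z_0\) or in a single layer, so the extra edges cause no red edges. A vertex \(v\in V(H)\) has no red neighbor while it is a singleton. Every other part has at most one red neighbor in the direction of \(Z_0\) and at most two in the next layer. So all these partitions are admissible.

Since \(\tau=6\cdot14N^2\), Lemmas~\ref{lem:sorting} and~\ref{lem:round} now yield \(\cP(0,\cT_0)\leadsto\cP(\tau,\cT)\). All steps are explicit.
\end{proof}

We are now ready for the main result of this section.

\begin{theorem}\label{thm:gi}
For every graph \(H\) with at least one edge, \(\tww(\Lambda(H))\leq3\), and a \(3\)-partition sequence of \(\Lambda(H)\) can be computed in polynomial time. Hence, graph isomorphism is GI-complete on graphs of twin-width at most~\(3\), even if \(3\)-partition sequences are part of the input.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:reach} to a hierarchy \(\cT\) in which \(\{(v,e),(w,e)\}\) is a cluster for every edge \(e=vw\). All extra edges lie inside \(Z_\tau\). Thus, the touching relation on \(\cP(\tau,\cT)\) is a graph of maximum degree~\(3\), namely a tree with one cycle attached at a leaf for each edge of \(H\). Shortenings contract each cycle to a single part, and then the resulting tree. This completes the sequence. By Lemma~\ref{lem:iso}, \((H,H')\mapsto(\Lambda(H),\Lambda(H'))\) is the desired reduction; instances containing an edgeless graph are trivial.
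\end{proof}

\section{CFI graphs of twin-width 3}\label{sec:cfi}

The graph \(\Lambda(H)\) is dense and its order is cubic in \(|E(H)|\). For a tight bound on the Weisfeiler-Leman dimension, we therefore use \(\Lambda\) only on gadgets of constant size and connect these in a different way.

Let \(B\) be a connected cubic graph and \(\sigma\colon V(B)\to\F_2\). Write \(E(v)\) for the set of edges at~\(v\). The \emph{CFI graph} \(X(B,\sigma)\) has a \emph{gadget} for each \(v\in V(B)\). Its four \emph{inner vertices} are the pairs \((v,z)\) with \(z\in\F_2^{E(v)}\) and \(\sum_e z_e=\sigma(v)\), and they have color~\(v\). Its six \emph{outer vertices} are the triples \((v,e,a)\) with \(e\in E(v)\) and \(a\in\F_2\), and they have color \((v,e)\). Each \((v,z)\) is adjacent to the three vertices \((v,e,z_e)\). For every edge \(e=vw\) and \(a\in\F_2\), the vertices \((v,e,a)\) and \((w,e,a)\) are adjacent. Let \(\sigma_0\) be the zero function, and let \(\sigma_1\) take the value \(1\) exactly once.

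\begin{lemma}[\cite{CFI}]\label{lem:cfi}
For every \(k\geq1\), there is a connected cubic graph \(B\) of order \(O(k)\) such that \(k\)-WL does not distinguish the colored graphs \(X(B,\sigma_0)\) and \(X(B,\sigma_1)\).
\end{lemma}

\subsection{Wires along a tree}

As in~\cite{BBD}, we lay out the edges of \(B\) along a tree and later contract them into it. There, a path is absorbed from one end, which creates red degree~\(4\) whenever it passes a branching node. We instead start absorbing it once between any two branching nodes.

\begin{definition}
Let \(T\) be a tree of maximum degree~\(3\) with leaf set \(V(B)\). We call its vertices \emph{nodes}. Order the edges of \(B\) linearly and orient them. The \emph{route} of an edge \(e=vw\) is the path from \(v\) to \(w\) in \(T\). The nodes of degree~\(3\) divide it into \emph{segments}. A \emph{routing} of \(B\) consists of these data and a choice of one node, a \emph{station of \(e\)}, on each segment of the route of each edge~\(e\). We require that every station and both its neighbors have degree~\(2\) in \(T\), and that no two stations are adjacent. Different edges may share a station.
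\end{definition}

Fix a routing. We define an uncolored graph \(G(\sigma)\). The gadget of \(v\) is the \(1\)-subdivision of a \(K_4\) whose vertices are the inner vertices and whose edges are the outer vertices. Here \((v,e,0)\) and \((v,e,1)\) are disjoint edges of this \(K_4\). We replace the gadget by the corresponding copy \(\Lambda_v\) of \(\Lambda(K_4)\).

For each edge \(e=vw\) of \(B\), we replace the two edges between the gadgets of \(v\) and \(w\) by two paths of equal length, one from \((v,e,0)\) to \((w,e,0)\) and one from \((v,e,1)\) to \((w,e,1)\). Their edges are \emph{path edges}, and their new vertices form the \emph{wire} of~\(e\). Two vertices at the same position on the two paths form a \emph{pair}. We determine the number of pairs, and assign a node \(h(x)\) to each vertex \(x\) of the wire, by walking along the route of \(e\).
\begin{itemize}
\item A node of degree~\(3\) receives three consecutive pairs.
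\item A station \(\mu\) of \(e\), the node \(\alpha\) before it, and the node \(\beta\) after it together receive fifteen consecutive pairs. We name them \(W_i=\{p_i,q_i\}\) for \(-5\leq i\leq9\), with all \(p_i\) on the first path, and assign them as follows.
\[
\begin{array}{c|ccccccccccccccc}
i&-5&-4&-3&-2&-1&0&1&2&3&4&5&6&7&8&9\\\hline
h(p_i)&\alpha&\alpha&\alpha&\mu&\alpha&\mu&\beta&\mu&\beta&\beta&\beta&\mu&\beta&\mu&\beta\\
h(q_i)&\alpha&\alpha&\alpha&\mu&\alpha&\mu&\alpha&\mu&\alpha&\alpha&\alpha&\mu&\beta&\mu&\beta
\end{array}
\]
\item Every other node of the route, including its two ends, receives one pair.
\end{itemize}
We join the two vertices of each pair of the wire by an edge, a \emph{rung}, except for the pairs \(W_0,\dots,W_6\) at the stations. Finally, consider a station \(\mu\) of \(e\). Let \(O\) be the set of vertices \(x\) with \(h(x)=\mu\) in the wires of edges earlier than \(e\), and let \(O'\coloneqq O\cup W_{-2}\cup W_0\cup W_2\). We add, as \emph{extra edges}, all edges
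\[\text{between } W_{-1}\cup W_1 \text{ and } O,\qquad\text{and between } W_5\cup W_7\text{ and }O'.\]
This completes the definition of \(G(\sigma)\). It has the following two properties.
\begin{enumerate}[label=(P\arabic*)]
\item\label{p:local} If two wire vertices \(x\) and \(y\) are adjacent, then \(h(x)\) and \(h(y)\) are equal or adjacent in~\(T\).
\item\label{p:pairs} If an extra edge joins two pairs, then these pairs are fully connected and are not consecutive pairs of one wire.
\end{enumerate}
For \ref{p:pairs}, note that \(O\) is a union of pairs because no two stations are adjacent.

\begin{lemma}\label{lem:equiv}
The graphs \(G(\sigma_0)\) and \(G(\sigma_1)\) are not isomorphic. If \(k\)-WL does not distinguish \(X(B,\sigma_0)\) and \(X(B,\sigma_1)\), then it does not distinguish \(G(\sigma_0)\) and \(G(\sigma_1)\).
\end{lemma}
\begin{proof}
Suppose that \(\varphi\colon G(\sigma_0)\to G(\sigma_1)\) is an isomorphism. Consider the components of the subgraph induced by the vertices of degree~\(2\). In the wires, they have order at most~\(7\) because of the rungs. In \(\Lambda_v\), where \(N=12\), they are paths of order \(2\) or \(12\). A path of order \(12\) has two outside neighbors: an outer vertex, of degree~\(3\), and a vertex in layer \(\tau\), of larger degree. So \(\varphi\) maps the outer vertices onto the outer vertices. After deleting these, the components containing one of the paths of order \(12\) are exactly the remainders of the graphs \(\Lambda_v\). Thus, \(\varphi\) maps each \(\Lambda_v\) onto some \(\Lambda_{v'}\). By Lemma~\ref{lem:iso}, it restricts to an isomorphism of the two gadgets and maps each set \(\{(v,e,0),(v,e,1)\}\) to a set of this form.

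By \ref{p:pairs}, the vertices outside a pair of a wire that have exactly one neighbor in it are those immediately before and after it on the two paths. By induction along the wire, \(\varphi\) maps each wire onto a wire, pair by pair and hence path by path. So \(\varphi\) restricts to an isomorphism between the uncolored CFI graphs that maps gadgets to gadgets and inner vertices to inner vertices. In \(X(B,\sigma_0)\), the inner vertices \((v,0)\) have the property that their outer neighbors are matched to each other by the edges between gadgets. Their images under \(\varphi\) therefore define values \(a_e\in\F_2\) with \(\sum_{e\in E(v)}a_e=\sigma_1(v)\) for all~\(v\). Summing over \(v\) gives \(0=1\), a contradiction.

For the second statement, write each vertex of \(G(\sigma)\) as \((x,\ell)\), where \(x\in V(X(B,\sigma))\) and \(\ell\) is a label. An inner or outer vertex is represented by itself and the empty label. The vertex in layer \(i\) on the path from \((v,z)\) to \((v,e,z_e)\) is represented by \((v,z)\) and the label \((e,i)\). If \(e\) is oriented away from \(v\), then the \(j\)-th wire vertex on the path starting at \((v,e,a)\) is represented by \((v,e,a)\) and the label~\(j\).

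The set of labels occurring with \(x\) depends only on the color of \(x\). Whether \((x,\ell)\) and \((x',\ell')\) are equal or adjacent depends only on the labels, on the colors of \(x\) and \(x'\), and on whether \(x\) and \(x'\) are equal or adjacent. Neither rule depends on \(\sigma\). So whenever Duplicator's winning strategy on the CFI graphs prescribes a bijection \(f\), which must preserve colors, she can play \((x,\ell)\mapsto(f(x),\ell)\). This is a winning strategy on \(G(\sigma_0)\) and \(G(\sigma_1)\).
\end{proof}

\subsection{Contracting the wires}

We first contract the gadgets and all pairs that have a rung.

\begin{lemma}\label{lem:prepare}
The partition of \(V(G(\sigma))\) with the following parts is reachable: the sets \(V(\Lambda_v)\); for each wire and each node of degree~\(3\) on its route, the union of the three pairs at this node; all other pairs with a rung; and singletons for the remaining vertices.
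\end{lemma}
\begin{proof}
For each \(v\), apply Lemma~\ref{lem:reach} in \(\Lambda_v\). Use the hierarchy with one root for each \(e\in E(v)\), whose children consist of the two paths ending in \((v,e,0)\) and the two paths ending in \((v,e,1)\). The outer vertices remain singletons, so no red edge leaves \(\Lambda_v\). Afterwards, each part in \(\Lambda_v\) touches at most three parts, and the adjacent wire vertices have degree~\(3\).

By shortenings, contract the cycle through each outer vertex to a single part, and then contract everything that belongs to the root of \(e\) to a single part \(Y_e\). This part touches only \(Z_\tau\) and the two vertices of the adjacent pair of the wire. Merge these two vertices. The new part touches only \(Y_e\) and the two vertices of the next pair. Then merge \(Y_e\) into the part containing \(Z_\tau\). In the end, \(V(\Lambda_v)\) is one part and touches three parts.

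Next, consider five consecutive pairs \(\{x_i,y_i\}\), \(0\leq i\leq4\), of which the middle three belong to a node of degree~\(3\), with all \(x_i\) on the same path. All five have rungs. We form the following parts in this order.
\[
\begin{array}{ll}
\toprule
\text{new part}&\text{possible red neighbors}\\
\midrule
P=\{x_1,y_2\}&x_0,\ y_3\\
Q=\{x_2,y_3\}&P,\ y_4\\
P'=P\cup\{y_1\}&x_0,\ y_0,\ Q\\
Q'=Q\cup\{x_3\}&P',\ x_4,\ y_4\\
\{x_0,y_0\}&P'\text{ and the two vertices of the preceding pair}\\
P'\cup Q'&\{x_0,y_0\},\ x_4,\ y_4\\
\bottomrule
\end{array}
\]
Now every maximal run of pairs with rungs contains a pair that lies inside one part. Starting from there, merge the two vertices of each further pair of the run, one pair after the other. Each new part has at most one red neighbor on one side and two on the other. By \ref{p:pairs}, the extra edges cause no red edges in any of these steps.
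\end{proof}

\begin{lemma}\label{lem:wires}
For every routing and every \(\sigma\), we have \(\tww(G(\sigma))\leq3\).
\end{lemma}
\begin{proof}
We continue from Lemma~\ref{lem:prepare}. For each node \(x\) of \(T\), we maintain a part \(\bag(x)\), which is initially empty. To \emph{absorb} a part on which \(h\) has the constant value \(x\) means to merge it into \(\bag(x)\), or to declare it to be \(\bag(x)\) if the bag is empty. We absorb the wires one at a time, in the order of their edges.

Suppose that all wires before that of \(e\) have been absorbed. Call the parts of the wire of \(e\) that are not yet absorbed \emph{free}. The function \(h\) will always be constant on each free part. Hence the parts of later wires are homogeneously connected to all bags and all free parts, and we may ignore them. Each part \(V(\Lambda_v)\) touches at most three parts at all times.

A free part is \emph{pending} at \(x\) if it is a red neighbor of \(\bag(x)\). By \ref{p:local}, the other red neighbors of \(\bag(x)\) are bags of neighbors of \(x\), and \(V(\Lambda_x)\) if \(x\) is a leaf. It is therefore enough to ensure that
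\begin{itemize}
\item every free part has red degree at most~\(3\),
\item at most one part is pending at each node, and none at a node of degree~\(3\).
\end{itemize}
Initially, no part is pending, since \(\bag(\mu)=O\) at each station \(\mu\) of~\(e\).

At each station of \(e\) in turn, we perform the steps in Table~\ref{tab:station}. There, \(W_{-6}\) and \(W_{10}\) denote the free parts that contain the pairs before \(W_{-5}\) and after \(W_9\). Different stations of \(e\) involve different bags.

\begin{table}[t]
\centering
\small
\begin{tabular}{rllccc}
\toprule
&&&\multicolumn{3}{c}{possibly pending at}\\
step&action&path edges of the new part lead to&\(\alpha\)&\(\mu\)&\(\beta\)\\
\midrule
1&form \(U_2'=W_{-2}\cup\{q_0\}\)&\(W_{-3},\ W_{-1},\ q_1\)&--&--&--\\
2&form \(U_1=W_{-1}\cup\{q_1\}\)&\(p_0,\ U_2',\ q_2\)&--&--&--\\
3&form \(U_2=U_2'\cup\{q_2\}\)&\(U_1,\ W_{-3},\ q_3\)&--&--&--\\
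4&form \(U_3=W_{-3}\cup\{q_3\}\)&\(U_2,\ W_{-4},\ q_4\)&--&--&--\\
5&form \(U_4=W_{-4}\cup\{q_4\}\)&\(U_3,\ W_{-5},\ q_5\)&--&--&--\\
6&absorb \(p_0\) at \(\mu\)&&--&\(U_1\)&--\\
7&absorb \(U_1\) at \(\alpha\)&&\(U_2\)&--&--\\
8&absorb \(p_1\) at \(\beta\)&&\(U_2\)&--&\(p_2\)\\
9&absorb \(U_2\) at \(\mu\)&&--&\(U_3\)&\(p_2\)\\
10&absorb \(U_3\) at \(\alpha\)&&\(U_4\)&--&\(p_2\)\\
11&absorb \(p_2\) at \(\mu\)&&\(U_4\)&\(p_3\)&--\\
12&absorb \(p_3\) at \(\beta\)&&\(U_4\)&--&\(p_4\)\\
13&absorb \(p_4\) at \(\beta\)&&\(U_4\)&--&\(p_5\)\\
14&form \(U_8=W_8\cup\{p_6\}\)&\(p_5,\ W_7,\ W_9\)&\(U_4\)&--&\(p_5\)\\
15&form \(U_7=W_7\cup\{p_5\}\)&\(\bag(\beta),\ q_6,\ U_8\)&\(U_4\)&--&\(U_7\)\\
16&absorb \(q_6\) at \(\mu\)&&\(U_4\)&\(U_7\)&\(U_7\)\\
17&absorb \(U_7\) at \(\beta\)&&\(U_4\)&--&\(U_8\)\\
18&form \(U_5=W_{-5}\cup\{q_5\}\)&\(U_4,\ W_{-6},\ \bag(\mu)\)&\(U_4\)&\(U_5\)&\(U_8\)\\
19&absorb \(U_4\) at \(\alpha\)&&\(U_5\)&\(U_5\)&\(U_8\)\\
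20&absorb \(U_5\) at \(\alpha\)&&\(W_{-6}\)&--&\(U_8\)\\
21&absorb \(U_8\) at \(\mu\)&&\(W_{-6}\)&\(W_9\)&--\\
22&absorb \(W_9\) at \(\beta\)&&\(W_{-6}\)&--&\(W_{10}\)\\
\bottomrule
\end{tabular}
\caption{The merges at a station. The last three columns describe the situation after each step.}
\label{tab:station}
\end{table}

\begin{claim}
During these steps, every red neighbor of a free part is joined to it by a path edge.
\end{claim}
Indeed, rungs lie inside parts, so only extra edges need to be considered. Every free part meeting \(W_{-1}\cup W_1\) is contained in this set. Before step~6, it is fully connected to \(\bag(\mu)=O\). From step~6 on, it is \(U_1\) or \(p_1\) and has a path edge to \(p_0\in\bag(\mu)\). Before step~16, both \(O'\) and \(W_5\cup W_7\) are unions of parts, so the edges between them cause no red edge. From step~16 on, \(O'\subseteq\bag(\mu)\), and every free part meeting \(W_5\cup W_7\) has a path edge to \(q_6\in\bag(\mu)\). This proves the claim.

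Every free part has path edges to at most three other parts. This holds initially, it holds for each new part by the table, and merging other parts does not increase this number. By the claim, free parts have red degree at most~\(3\).

Following the two paths shows that the last three columns list all free parts with a path edge to the respective bag, with two exceptions. After steps 6 and~7, the vertex \(p_1\) has a path edge to \(\bag(\mu)=O\cup\{p_0\}\). After steps 16 and~17, the vertex \(q_5\) has a path edge to \(\bag(\mu)=O'\cup\{q_6\}\). In both cases the vertex is adjacent to the entire bag and hence is not pending. Thus, at most one part is pending at each node.

Once all stations of \(e\) have been treated, there is one free part for each remaining node of the route. Its only possible red neighbors are the parts immediately before and after it along the wire. We absorb these parts by moving away from the stations in both directions. A part at a node of degree~\(3\) is absorbed only after both its neighbors, which is possible because both adjacent segments contain a station. Absorbing a part at a node \(x\) then leaves at most one part pending at \(x\), and none if \(x\) has degree~\(3\). In the end, the entire wire is absorbed.

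After the last wire, the parts are the nonempty bags and the sets \(V(\Lambda_v)\). Their touching relation is a tree of maximum degree~\(3\), which we contract by shortenings.
\end{proof}

Choosing two different routings gives our lower bounds.

\begin{theorem}\label{thm:wl}
There is a constant \(t\) such that the following hold for every \(k\geq2\).
\begin{enumerate}
\item There are two non-isomorphic graphs of twin-width at most~\(3\) and order \(O(k\log k)\) that \(k\)-WL does not distinguish.
\item There are two non-isomorphic graphs of twin-width at most~\(3\) and order \(O(k^2)\), without a \(K_{t,t}\)-subgraph, that \(k\)-WL does not distinguish.
\end{enumerate}
\end{theorem}
\begin{proof}
Take \(B\) from Lemma~\ref{lem:cfi}. By Lemmas~\ref{lem:equiv} and~\ref{lem:wires}, it suffices to find suitable routings. Let \(T_0\) be the binary tree obtained by recursively dividing \(V(B)\) into halves that differ in size by at most one, with its root suppressed. The graphs \(\Lambda_v\) have constant order, there are \(O(k)\) wires, and the size of a wire is linear in the length of its route.

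For (a), subdivide each edge of \(T_0\) three times, and let the middle node be the station of all routes passing through it. Each route has length \(O(\log k)\).

For (b), subdivide an edge of \(T_0\) used by \(\ell\) routes \(2\ell+1\) times, and give each of these routes its own station at an even position. An edge with \(j\) leaves below it has \(\ell\leq3j\). Since \(j\) decreases geometrically along the tree, each route has length \(O(k)\). Every vertex now belongs to the set \(O\) of at most one station of one wire. Orient the edges between different wires towards the later wire. Then each vertex has at most eight such outgoing edges. All remaining edges form a graph whose maximum degree is bounded by an absolute constant. So all subgraphs of \(G(\sigma)\) have bounded average degree, which excludes \(K_{t,t}\) for a constant~\(t\).
\end{proof}

\section{Rank-width of graphs of twin-width 3}\label{sec:upper}

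We now show that the order in Theorem~\ref{thm:wl}(a) is best possible. We encode a partition sequence by a graph of bounded degree whose tree-width bounds the rank-width. We then divide this graph into two pieces of small tree-width by deleting \(O(n/\log n)\) vertices.

\subsection{The history of a partition sequence}

Fix a \(3\)-partition sequence \(\cP_n,\dots,\cP_1\) of a graph \(G\) with \(n\geq2\), and read it backwards. For \(i\in[n-1]\), \emph{step} \(i\) splits a part \(P_i\in\cP_i\) into two parts of \(\cP_{i+1}\). It \emph{destroys} \(P_i\) and the red edges at \(P_i\). It \emph{creates} the two new parts and the red edges at them.

The \emph{history graph} \(D\) is the multigraph on \([n-1]\) with one edge \(ab\) for each part or red edge that is created by step \(a\) and destroyed by step~\(b\). We call the edges of \(D\) \emph{links}. A step destroys at most four objects and creates at most eight, so \(D\) has maximum degree at most~\(12\).

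\begin{lemma}\label{lem:history}
We have \(\rw(G)\leq150(\tw(D)+1)+1\).
\end{lemma}
\begin{proof}
Let \(A\) be a set of steps, and suppose that \(r\) links leave \(A\). Let \(X\) be the set of vertices \(v\) such that \(\{v\}\) is created by a step in \(A\), and let \(Y\coloneqq V(G)\setminus X\). We first show that
\begin{equation}\label{eq:rank}
\rk_G(X,Y)\leq4r.
\end{equation}
Let \(\mathcal K\) consist of the parts whose link leaves \(A\) and of the ends of the red edges whose link leaves \(A\). Let \(U_X\subseteq\F_2^X\) be spanned by the indicator vectors \(\one_{P\cap X}\) with \(P\in\mathcal K\), and define \(U_Y\subseteq\F_2^Y\) likewise. Both spaces have dimension at most \(2r\).

If a part \(P\) is created by a step outside \(A\), then \(\one_{P\cap X}\in U_X\). This follows by induction on \(|P|\). If \(P\) is a singleton, then \(P\cap X=\emptyset\). Otherwise, either \(P\in\mathcal K\), or the two parts into which \(P\) splits are also created outside \(A\). Symmetrically, if \(Q\) is created by a step in \(A\), then \(\one_{Q\cap Y}\in U_Y\).

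For distinct vertices \(u\) and \(v\), consider the least \(i\) such that they lie in distinct, homogeneously connected parts \(P,Q\in\cP_i\). Call \((P,Q)\) a \emph{block}. All pairs in \(P\times Q\) yield the same block, so the blocks partition the ordered pairs of distinct vertices. (The fully connected blocks are the bicliques of~\cite{tww3}.) The \(X\times Y\) submatrix of the adjacency matrix is therefore the sum of the matrices \(\one_{P\cap X}\one_{Q\cap Y}^{\top}\) over all fully connected blocks. To prove~\eqref{eq:rank}, it suffices to show that each block satisfies \(\one_{P\cap X}\in U_X\) or \(\one_{Q\cap Y}\in U_Y\).

By the above, we may assume that \(P\) is created by a step \(a\in A\) and \(Q\) by a step \(b\notin A\). Say \(b<a\); the other case is symmetric. By the definition of a block, for \(b<j\leq a\), the part of \(\cP_j\) containing \(P\) is a red neighbor of \(Q\). The links of these red edges form a path from \(b\) to \(a\) in \(D\). One of them leaves \(A\), so \(Q\in\mathcal K\). This proves~\eqref{eq:rank}.

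Now let \(W\) be well-linked and \(w\coloneqq\tw(D)+1\). Weight each step by the number of singletons \(\{v\}\) with \(v\in W\) that it creates. This number is at most~\(2\). Delete at most \(w\) steps to obtain a balanced division as in Section~\ref{sec:prelim}, and let \(A\) be one of its two sets. At most \(12w\) links leave \(A\), and both \(A\) and its complement have weight at least \(|W|/3-2w\). By~\eqref{eq:rank}, \(|W|/3-2w\leq48w\), that is, \(|W|\leq150w\). The lemma follows from Theorem~\ref{thm:linked}.
\end{proof}

\subsection{Small and large steps}

Call a part \emph{large} if it has more than \(\sqrt n\) vertices and \emph{small} otherwise. Step \(i\) is large or small according to the size of \(P_i\). The next lemma is the only place in this section where it matters that the bound on the red degree is~\(3\).

\begin{lemma}\label{lem:small}
The small steps induce a subgraph of \(D\) of tree-width at most \(10\sqrt n\).
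\end{lemma}
\begin{proof}
A \emph{cell} is an inclusion-maximal small part of the sequence. The cells partition \(V(G)\). Let \(\Gamma_i\) be the graph whose vertices are the large parts of \(\cP_i\) and the cells that are unions of parts of \(\cP_i\). Two of its vertices, at least one of them large, are adjacent if they contain the two ends of a red edge of \(\cP_i\). Two cells are adjacent if they contain the two ends of a red edge of \(\cP_j\) for some \(j\leq i\). Large vertices of \(\Gamma_i\) have degree at most~\(3\).

Assign each small step \(i\) to the cell containing \(P_i\). A cell receives fewer than \(\sqrt n\) steps. Two linked small steps are assigned to the same cell or to cells adjacent in \(\Gamma_n\). It therefore suffices to prove \(\tw(\Gamma_n)\leq9\).

The graph \(\Gamma_{i+1}\) arises from \(\Gamma_i\) by modifications of the following three kinds.
\begin{enumerate}[label=(\roman*)]
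\item Delete an edge between a large vertex and a cell.
\item Replace a large vertex \(P\) by two large vertices \(P'\) and \(P''\), which may be adjacent to each other and to former neighbors of \(P\), so that all large vertices still have degree at most~\(3\).
\item Declare a large vertex to be a cell.
\end{enumerate}
Indeed, a small step only causes modifications of kind (i). A large step causes one of kind (ii), followed by at most two of kind (iii).

Let \(\Gamma\) be any graph arising in this process. The \emph{ports} of a large vertex are its neighboring cells and its edges to other large vertices. So there are at most three. Define \(\Gamma^\circ\) as the graph whose vertices are the cells and the edges between large vertices. Two of these are adjacent in \(\Gamma^\circ\) if they are ports of a common large vertex or cells adjacent in \(\Gamma\). Then \(\Gamma_1^\circ\) is empty and \(\Gamma_n^\circ=\Gamma_n\). We show that each modification preserves the bound \(\tw(\Gamma^\circ)\leq9\).

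A modification of kind (i) replaces \(\Gamma^\circ\) by a subgraph. For kind (iii), add to \(\Gamma^\circ\) a new vertex adjacent to the clique of at most three ports of the affected vertex. Then contract into it those ports that are edges of \(\Gamma\). The result has tree-width at most~\(9\) and contains the new graph \(\Gamma^\circ\).

For kind (ii), let \(\mathcal Q\) be the set of large vertices adjacent to both \(P'\) and \(P''\). Before the modification, each \(Q\in\mathcal Q\) has at most one port besides \(PQ\). Among the ports of the members of \(\{P\}\cup\mathcal Q\), call the edges inside this set \emph{internal} and all others \emph{external}. For each \(Q\in\mathcal Q\) with an external port, contract \(PQ\) into that port. Delete the remaining internal ports. This yields a minor \(\Gamma'\) of \(\Gamma^\circ\). Every external port is a port of \(P\) or has had a port of \(P\) contracted into it. Thus, there are at most three external ports, and they form a clique in \(\Gamma'\).

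After the modification, \(\{P',P''\}\cup\mathcal Q\) has at most five members and hence spans at most seven edges. An edge from \(P\) to a large vertex outside \(\mathcal Q\) has been replaced by at most one edge, which we identify with it. The new graph \(\Gamma^\circ\) is then contained in the graph obtained from \(\Gamma'\) by adding at most seven vertices that form a clique together with the external ports. This graph has tree-width at most~\(9\).
\end{proof}

The large steps are easy to separate in time, because each partition has at most \(\sqrt n\) large parts. We need this for a whole neighborhood of the large steps.

\begin{lemma}\label{lem:large}
For every integer \(d\geq1\), the steps at distance less than \(d\) from a large step in \(D\) induce a subgraph of tree-width at most \(2\cdot36^{2d}\sqrt n\).
\end{lemma}
\begin{proof}
For each step \(i\) of this subgraph, choose a large step \(\lambda(i)\) at distance less than \(d\). A link \(ii'\) of the subgraph \emph{spans} \(t\in[n-1]\) if \(\lambda(i)<t\leq\lambda(i')\). Let \(B_t\) consist of \(\lambda^{-1}(t)\) and the ends of all links spanning \(t\). Then \(B_1,\dots,B_{n-1}\) is a path decomposition of the subgraph, and \(|\lambda^{-1}(t)|\leq12^d\).

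For a step \(j\geq t\), let \(\widehat P_j\) be the part of \(\cP_t\) containing \(P_j\). If two steps \(j,j'\geq t\) are linked, then \(\widehat P_j\) and \(\widehat P_{j'}\) are equal or joined by a red edge. This is because subsets of homogeneously connected sets are homogeneously connected.

A link \(ii'\) spanning \(t\) lies on a walk of length less than \(2d\) from \(\lambda(i)\) to \(\lambda(i')\). Let \(j\) be the step that follows the last step smaller than \(t\) on this walk. Then \(j\) destroys a part or red edge that is present in \(\cP_t\), and so \(P_j\in\cP_t\). The rest of the walk shows that \(P_j\) is at red distance less than \(2d\) from the large part \(\widehat P_{\lambda(i')}\). Hence there are at most \(3^{2d}\sqrt n\) possibilities for \(P_j\), and thus for \(j\). Both \(i\) and \(i'\) are among the at most \(12^{2d}\) steps at distance less than \(2d\) from~\(j\). Altogether, \(|B_t|\leq12^d+36^{2d}\sqrt n\).
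\end{proof}

We combine the two lemmas by deleting a small breadth-first layer, as in the planar separator theorem~\cite{LT}.

\begin{theorem}\label{thm:tight}
Among the graphs of twin-width at most~\(3\) with at most \(n\) vertices, the largest rank-width and the largest Weisfeiler-Leman dimension are both \(\Theta(n/\log n)\).
\end{theorem}
\begin{proof}
Let \(G\) and \(D\) be as above, and let \(d\coloneqq\lfloor(\log n)/44\rfloor\). We may assume \(d\geq1\). Since \(36^2<2^{11}\), we have \(36^{2d}\leq n^{1/4}\). For some \(j\in[d]\), at most \(n/d\) steps have distance exactly \(j\) from the set of large steps. After deleting them, each component of \(D\) consists of small steps only or of steps at distance less than \(j\) only. By Lemmas~\ref{lem:small} and~\ref{lem:large},
\[\tw(D)\leq\frac nd+\max\bigl\{10\sqrt n,\ 2n^{3/4}\bigr\}=O\Bigl(\frac n{\log n}\Bigr).\]
Lemma~\ref{lem:history} and Theorem~\ref{thm:gn} give both upper bounds. The lower bound on the dimension is Theorem~\ref{thm:wl}(a). By Theorem~\ref{thm:gn}, it implies the lower bound on the rank-width.
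\end{proof}

\section{Conclusion}

We showed that graph isomorphism is already GI-complete at twin-width~\(3\), and that the largest Weisfeiler-Leman dimension on this class is \(\Theta(n/\log n)\). This settles the questions of~\cite{HLPR} for twin-width~\(3\). Our constructions rely on parts of red degree~\(3\), and we have not addressed general graphs of twin-width~\(2\).

For graphs that exclude a sufficiently large fixed biclique, the threshold is now exact. The dimension is bounded at twin-width~\(2\)~\cite{BGGHPS,HLPR} and unbounded at twin-width~\(3\). By~\cite{ACHO}, the excluded biclique in Theorem~\ref{thm:wl}(b) cannot be replaced by a bound on the degree or by an excluded minor.

Two questions about such sparse graphs of twin-width~\(3\) remain. First, our examples have dimension \(\Omega(\sqrt n)\), and we do not know whether this is optimal. Second, the reduction of Section~\ref{sec:gi} uses large bicliques in an essential way. Is isomorphism of graphs of twin-width~\(3\) without a \(K_{t,t}\)-subgraph decidable in polynomial time? By Theorem~\ref{thm:wl}(b), no fixed dimension of the Weisfeiler-Leman algorithm would suffice for this.

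\appendix

\section{Proof of Lemma~\ref{lem:sorting}}\label{app:sorting}

Enumerate \(S=\{s^1,\dots,s^N\}\). Joins and splits undo each other, and a shift is undone by a shift. It thus suffices to transform any hierarchy, using at most \(7N^2\) operations, into the one whose non-singleton clusters are \(\{s^1,\dots,s^i\}\) for \(2\leq i\leq N\).

\begin{claim}
Suppose that a hierarchy has exactly two roots \(X\) and \(Y\), where \(|Y|\geq2\), and let \(s\in Y\). Then at most \(7(|Y|-2)\) operations yield a hierarchy with the same roots and the same clusters inside \(X\), in which \(\{s\}\) is a child of \(Y\).
\end{claim}
\begin{proof}
We use induction on \(|Y|\). Let \(Y'\) and \(Y''\) be the children of \(Y\), with \(s\in Y'\). If \(Y'=\{s\}\), there is nothing to do. Otherwise, split \(Y\) and join \(X\) with \(Y''\). Apply the induction hypothesis to the roots \(X\cup Y''\) and \(Y'\), which takes at most \(7(|Y|-3)\) operations. Then split \(X\cup Y''\), shift \(s\) from \(Y'\) to \(X\), join \(Y''\) with \(Y'\setminus\{s\}\), split \(X\cup\{s\}\), and join \(\{s\}\) with \(Y\setminus\{s\}\). Outside the induction step, we used seven operations.
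\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sorting}]
After at most one operation, there are exactly two roots. As long as the root containing \(s^1\) is not a singleton, split it and join its child not containing \(s^1\) with the other root. After at most \(2N\) operations in total, there are two roots, and one of them is \(\{s^1\}\).

Now suppose that the roots are \(X=\{s^1,\dots,s^{i-1}\}\) and \(Y=S\setminus X\), where \(2\leq i<N\). Apply the claim to \(s^i\), split \(Y\), and join \(X\) with \(\{s^i\}\). This takes at most \(7N\) operations and preserves the clusters inside \(X\). For \(i=N\), a single join finishes the transformation. The total number of operations is at most \(2N+7N(N-1)\leq7N^2\).
\end{proof}

\end{document}
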